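\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\H{\mathcal H}\def\J{\mathcal J}\def\I{\mathcal I}\def\E{\mathcal E}
\def\ii{\sqrt{-1}}\def\vp{\varphi}\def\ve{\varepsilon}\def\a{\alpha}
\def\hth{\hat\theta}\def\dbar{\bar\partial}\def\de{\partial}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ind{\operatorname{ind}}\def\osc{\operatorname{osc}}
\def\supp{\operatorname{supp}}\def\vol{\operatorname{vol}}
\def\Tr{\operatorname{Tr}}\def\Str{\operatorname{Str}}

\begin{document}
\title[Coercivity in every phase]{Coercivity for the deformed
Hermitian-Yang-Mills equation in every phase}
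\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any compact K\"ahler manifold and in any phase, the existence
of a solution to the deformed Hermitian-Yang-Mills equation implies that the
$\J$-functional is coercive on the space of almost calibrated $(1,1)$-forms and
is minimized by the solution. The proof uses no convexity. We also show that the
converse fails in every subcritical phase, in every dimension at least three.
\end{abstract}
\maketitle

\section{Introduction}

Under mirror symmetry, special Lagrangian sections correspond to solutions of the
deformed Hermitian-Yang-Mills (dHYM) equation \cite{LYZ}. Let $(X^n,\omega)$ be a
compact connected K\"ahler manifold and $\a$ a closed real $(1,1)$-form. Write
$dd^c=\ii\de\dbar$ and $\a_\vp=\a+dd^c\vp$. If a real $(1,1)$-form $A$ has
eigenvalues $\lambda_j$ with respect to $\omega$, put
$\Theta(A)=\sum_j\arctan\lambda_j$. The equation is
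\begin{equation}\label{dhym}
\Theta(\a_\vp)=\hth,\qquad \hth\in\left(-\tfrac{n\pi}2,\tfrac{n\pi}2\right).
\end{equation}
We assume throughout the necessary condition
$\int_X\Im\big(e^{-\ii\hth}(\omega+\ii\a)^n\big)=0$. The phase is called
hypercritical if $|\hth|>(n-1)\pi/2$, supercritical if $|\hth|>(n-2)\pi/2$, and
subcritical if $|\hth|<(n-2)\pi/2$. Following the work of Jacob-Yau \cite{JY},
the supercritical equation is now well understood, see \cite{CJY,Chen,CLT}. Little
is known in the subcritical range outside of symmetric situations
\cite{JS,Jacob,COS}, although for large $n$ this range contains most phases.

Collins-Yau \cite{CY} placed \eqref{dhym} in an infinite dimensional GIT
framework. They considered the space of almost calibrated potentials
\[
\H=\left\{\vp\in C^\infty(X)~\big|~|\Theta(\a_\vp)-\hth|<\tfrac\pi2\right\}
\]
and the Kempf-Ness functional
\[
\J(\vp)=-\int_0^1\!\!\int_X\vp\,\Im\big(e^{-\ii\hth}(\omega+\ii\a_{s\vp})^n\big)\,ds .
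\]
The critical points of $\J$ in $\H$ are the solutions of \eqref{dhym}. The
framework makes sense in every phase. It predicts that solutions minimize $\J$, and
that existence is equivalent to coercivity, as it is for the $J$-equation
\cite{CS}. Chu-Lee \cite{CL} proved this equivalence in the hypercritical phase
when $n\geq4$, and Chen-Ghosh-Wang \cite{CGW} recently extended it to the
supercritical phase. Both proofs rest on concavity of the equation, through a
parabolic flow or through regular approximate geodesics. No such concavity is
available in the subcritical phase. On the mirror side, Li \cite{Li} showed that
special Lagrangians minimize the corresponding functional under transversality and
positivity hypotheses on holomorphic curves.

In this work, we decide both implications in the subcritical phase. For
$1\le j\le n$, let
\[
\I_j(\vp)=-\int_0^1\!\!\int_X\vp\,\big(\a_{s\vp}^j\wedge\omega^{n-j}-v_j\omega^n\big)ds,
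\qquad v_j=\frac{\int_X\a^j\wedge\omega^{n-j}}{\int_X\omega^n},
\]
be the Aubin type energy of the $j$-th Hessian operator.

\begin{defn}\label{def}
The $\J$-functional is coercive if there are $\delta,C>0$ such that
\[
\J(\vp)\geq\delta\sum_{j=1}^n|\I_j(\vp)|-C\qquad\text{for all }\vp\in\H .
\]
\end{defn}

In the hypercritical phase this implies coercivity in the sense of \cite{CL}.
Indeed, the twisting term used there is a linear combination of the $\I_j$, and
\cite[Lemma 7.1]{CL} applies. Our main result is the following.

\begin{thm}\label{main}
Let $(X,\omega)$ be any compact K\"ahler manifold and let $\hth$ be any phase.
\begin{enumerate}
\item For all $u\in C^\infty(X)$ and $\vp\in\H$,
\[
\J(\vp)\geq\J(u)-\osc_X(\vp-u)\int_X\Big|\Im\big(e^{-\ii\hth}(\omega+\ii\a_u)^n\big)\Big| .
\]
\item If \eqref{dhym} has a solution, then up to constants it is the unique
minimizer of $\J$ on $\H$, and $\J$ is coercive. In particular,
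$\J(\vp)\geq\delta\int_X|\nabla\vp|^2\omega^n-C$ on $\H$.
\end{enumerate}
\end{thm}

The inequality in (1) is the one that convexity of $\J$ along geodesics would
suggest. We do not assume that $X$ is projective, that the classes are rational,
or that $\H$ is connected. Our second result shows that the other half of the
prediction is false throughout the subcritical range.

\begin{thm}\label{counter}
Let $n\geq3$ and $|\hth|<(n-2)\pi/2$. There are an $n$-dimensional projective
manifold $X$, a K\"ahler form $\omega$ and a closed real $(1,1)$-form $\a$ such
that $\H\neq\emptyset$ and $\J$ is coercive, but \eqref{dhym} has no smooth
solution.
\end{thm}

\begin{rem}
The example has a $C^{1,1/3}$ singular solution, similar to those of
Nadirashvili-Vl\u adu\c t \cite{NV}. We do not know whether coercivity always
produces a weak solution of some kind.
\end{rem}

Let us explain the proof of Theorem \ref{main}. We replace convexity by a
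secondary version of Demailly's holomorphic Morse inequalities \cite{Dem}, which
gives a sign to an energy rather than to an intersection number. It is obtained
in three steps.

First, for the Monge-Amp\`ere operator, the energy is the leading term of the
torsion of an acyclic complex. It has a sign when the small eigenvalues occur in
only two degrees. Here we use the variation formula of Ray-Singer \cite{RS} and
the heat kernel method of Bismut \cite{Bis}; the link between determinants and
energy goes back to \cite{BGS,BB}.

Second, the dHYM operator is obtained from the determinant by applying finitely
many first order operators. On a Stein manifold, we remove them one at a time by
passing to ramified covers. The covers are built from peak sections, in the spirit
of Donaldson \cite{Don}.

Third, we pass to a compact K\"ahler manifold through Stein open subsets whose
complements have small capacity. These complements play the role that ample
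divisors play in Witt Nystr\"om's proof of the transcendental Morse inequality on
projective manifolds \cite{WN} (see Tosatti \cite{Tos} for the K\"ahler case).
Their construction builds on the approximation of currents by divisors due to
Duval-Sibony \cite{DS} and Guedj \cite{Gue}. We prove these auxiliary statements
in the form we need, and claim no priority for them.

\bigskip
The paper is organized as follows. Section \ref{S2} contains the algebra of the
operators involved. In Section \ref{S3}, we prove the energy inequality on Stein
manifolds, and in Section \ref{S4} we extend it to compact K\"ahler manifolds.
Theorems \ref{main} and \ref{counter} are proved in Sections \ref{S5} and
\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Hyperbolic operators and their index}
Let $\eta=(\eta_1,\dots,\eta_r)$ be real $(1,1)$-forms, each of which is
semipositive or seminegative. Define
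\[
P_\eta(A)=\Big[e^A\wedge\prod_{j=1}^r(1-\eta_j)\Big]^{(n,n)} .
\]
At a point, after dividing by a positive volume form, this is a real polynomial in
$A$. Denoting by $\de_\xi$ the derivative in the direction $\xi$, we have
\begin{equation}\label{step}
P_{(\eta,\xi)}=P_\eta-\de_\xi P_\eta,\qquad\text{and}\qquad
P_{(\eta,\xi)}(A)=P_\eta(A-\xi)\ \text{ if }\xi\wedge\xi=0 .
\end{equation}

We recall a classical argument \cite{Gar,LS}. The determinant has no zeros on the
tube $\mathcal T=\{A+\ii B~|~B>0\}$. Suppose that the same holds for $P_\eta$, and
let $Z\in\mathcal T$ and $\xi\geq0$. All the roots of $t\mapsto P_\eta(Z+t\xi)$
have negative imaginary part. So $\de_\xi P_\eta/P_\eta$ is zero or has negative
imaginary part at $Z$. Hence $P_{(\eta,\pm\xi)}/P_\eta$ is non-zero and has
argument in $\pm[0,\pi)$. By induction, no $P_\eta$ vanishes on $\mathcal T$.

Let $\arg P_\eta$ be the continuous argument on $\mathcal T$ which tends to
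$n\pi/2$ along $\ii tB$ as $t\to\infty$. For real $A$ with $P_\eta(A)\neq0$, define
\[
\ind_\eta(A)=\frac1\pi\lim_{t\downarrow0}\arg P_\eta(A+\ii tB)\in\Z .
\]
For $r=0$, this is the number of negative eigenvalues of $A$. The following
properties are immediate, wherever the indices are defined.
\begin{enumerate}
\item[(I1)] $P_\eta(A)$ has the sign $(-1)^{\ind_\eta(A)}$. The index is locally
constant in $(A,\eta)$, as each $\eta_j$ varies in its semidefinite cone.
\item[(I2)] If $\xi\geq0$, then $\ind_{(\eta,\pm\xi)}(A)-\ind_\eta(A)\in\{0,\pm1\}$,
with the same choice of sign on both sides.
\item[(I3)] If $\xi$ is semidefinite of rank one, then
$\ind_{(\eta,\xi)}(A)=\ind_\eta(A-\xi)$.
\end{enumerate}
Given $q\in\Z$, we put
\[
P^\flat_\eta(A)=\begin{cases}|P_\eta(A)|&\text{if $P_\eta(A)\ne0$ and }
\ind_\eta(A)\notin\{q,q+1\},\\0&\text{otherwise.}\end{cases}
\]
By (I1), this is continuous in $(A,\eta)$.

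\begin{lma}\label{frame}
Let $\eta=(\eta',\eta_r)$ with $\pm\eta_r>0$, and let $A_0,A_1$ be real
$(1,1)$-forms at a point. There is a coframe $\gamma_1,\dots,\gamma_n$ with
$\eta_r=\pm\ii\sum\gamma_j\wedge\bar\gamma_j$ such that the forms
$\xi_j=\pm n\ii\gamma_j\wedge\bar\gamma_j$ satisfy, for all $j$ and $l=0,1$,
\[
P_{\eta'}(A_l-\xi_j)=P_\eta(A_l),\qquad
P^\flat_{\eta'}(A_l-\xi_j)=P^\flat_\eta(A_l).
\]
\end{lma}

\begin{proof}
Consider the Hermitian forms
$H_l(\gamma)=\de_{\ii\gamma\wedge\bar\gamma}P_{\eta'}(A_l)$. A complex matrix with
trace zero has zero diagonal in some unitary basis, by convexity of the numerical
range and induction. Applying this to the trace-free part of $H_0+\ii H_1$, we find
a unitary coframe for $\pm\eta_r$ in which $H_0$ and $H_1$ both have constant
diagonal. Then $\de_{\xi_j}P_{\eta'}(A_l)=\de_{\eta_r}P_{\eta'}(A_l)$, and
\eqref{step} gives the first identity.

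If $P_{\eta'}(A_l)\neq0$ for both $l$, the second identity follows from (I1)--(I3),
since two consecutive integers are distinguished by their parity. The general case
follows by approximating the $A_l$ and using the compactness of $U(n)$.
\end{proof}

\subsection{Perturbations of the dHYM operator}
Let $c_0(t)=\sin(\frac{n\pi}2-\hth-t)$, and fix a root $t_1\neq0$ of $c_0$. For
$c\in\R[t]/(t^{n+1})$ and a closed real $(1,1)$-form $\beta$ on $X$, define
\[
P_{c,\beta}(A)=\Big[e^A\wedge c(\omega)\wedge\Big(1+\frac\beta{\omega-t_1}\Big)\Big]^{(n,n)},
\]
where $(\omega-t_1)^{-1}$ is expanded in powers of $\omega$. This is linear in $c$
and affine in $\beta$. The binomial formula shows that
\[
n!\,P_{c_0,0}(A)=\Im\big(e^{-\ii\hth}(\omega+\ii A)^n\big).
\]
Let $\mathcal S$ be the set of real $(1,1)$-forms $A$, at all points of $X$, with
$|\Theta(A)-\hth|<\pi/2$.

\begin{lma}\label{pert}
There is $\ve_0>0$ such that the following hold whenever
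\begin{equation}\label{close}
|c-c_0|+\sup_X|\beta|_\omega<\ve_0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $A\in\mathcal S$ and $P_{c,\beta}(A)=0$, then
$\de_\xi P_{c,\beta}(A)>0$ for every non-zero $\xi\geq0$.
\item[(ii)] If $c(0)\neq0$, then $P_{c,\beta}=c(0)P_\eta$ for a tuple $\eta$ of
closed definite forms. Moreover, there is $q$ such that $(-1)^qc(0)>0$ and
$P^\flat_\eta=0$ on $\mathcal S$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $P=P_{c,\beta}$. We work in a unitary frame diagonalizing $A$, and put
$\rho_j=(1+\lambda_j^2)^{1/2}$ and $\rho=\prod\rho_j$. Since $P$ is affine in each
$\lambda_j$, the quotient $P/\rho$ is a trigonometric polynomial in the angles
$\arctan\lambda_j$. It differs from $\sin(\Theta-\hth)$ by $O(\ve_0)$ in $C^1$. So
at a zero of $P$ in $\mathcal S$,
\[
\frac{\rho_j\rho_l}\rho\,\frac{\de P}{\de A_{j\bar l}}=\delta_{jl}+O(\ve_0).
\]
For $j\neq l$ we used that the derivative vanishes when $(c,\beta)=(c_0,0)$, and in
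general involves neither $\lambda_j$ nor $\lambda_l$. This proves (i).

For (ii), let $g_0=c_0/(t-t_1)$. Choose $n+1$ distinct roots of $g_0$, including
$0$ if it is a root, and let $D_0$ be the monic polynomial with these roots. By the
product formula for the sine, $g_0/D_0$ is a locally uniform limit of polynomials
with only real roots, and it does not vanish at $0$. Let $h$ be such a polynomial,
and define a monic $D$ of degree $n+1$ by
\[
Dh\equiv c/(t-t_1)\pmod{t^{n+1}}.
\]
If $h$ is close to $g_0/D_0$ and $\ve_0$ is small, then $D$ is close to $D_0$, and
so has only real roots. The roots $s_1,s_2,\dots$ of $Dh$ are non-zero when
$c(0)\neq0$. Thus $P=c(0)P_\eta$ with
\[
\eta=\big((\omega+\beta)/t_1,\ \omega/s_1,\ \omega/s_2,\dots\big).
\]

Fix $\tau\in(0,\pi/2)$ with $|\hth|+\tau<n\pi/2$. The sets
$\mathcal S_\pm=\{\tau\leq\pm(\Theta-\hth)<\pi/2\}$ are connected, and $\pm P>0$ on
$\mathcal S_\pm$ when $\ve_0$ is small. By (i), on each line $A+t\omega$ the
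function $P$ has exactly one zero in $\mathcal S$, where it changes from negative
to positive. Hence $\mathcal S\cap\{P>0\}$ and $\mathcal S\cap\{P<0\}$ are
connected, and the index is constant on each of them. Let $q$ be its value on the
first. Crossing a zero of $P$ in a rank one direction, we see from (I1)--(I3) that
its value on the second is $q+1$. Finally, $(-1)^qc(0)>0$ by (I1).
\end{proof}

\subsection{Stein manifolds}
We take $d^c=\frac\ii2(\dbar-\de)$, so that the metric $e^{-\phi}$ on a line bundle
has curvature $dd^c\phi$. Besides H\"ormander's $L^2$ estimate, we use three facts
about a Stein manifold $M$. A \emph{sublevel set} means a regular sublevel set of a
strictly plurisubharmonic exhaustion.
\begin{enumerate}
\item[(S1)] Every class in $H^1(M,\R)$ is represented by $d^cp$ with $p$
pluriharmonic. This holds because closed holomorphic $1$-forms represent all of
$H^1(M,\C)$.
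\item[(S2)] On a sublevel set, every closed real $(1,1)$-form is a uniform limit of
curvature forms of Hermitian $\Q$-line bundles. Indeed, on a larger sublevel set
$H^2(\cdot,\Z)$ is finitely generated and equals the Picard group, and exact real
$(1,1)$-forms are $dd^c$-exact.
\item[(S3)] Given a holomorphic line bundle $L$ on $M$, every sublevel set is
biholomorphic to an open subset of a projective manifold to which $L$ extends
\cite[Theorem 1.8]{DLS}.
\end{enumerate}

\section{The energy inequality on Stein manifolds}\label{S3}

For a function $w$ with compact support, put
\[
\E_\eta(w)=\int_0^1\!\!\int wP_\eta(\a_{sw})\,ds .
\]

\begin{thm}\label{stein}
Let $M$ be a Stein manifold of dimension $n$, let $\a$ be a closed real
$(1,1)$-form, and let $\eta$ be a tuple of closed semidefinite $(1,1)$-forms.
Suppose that $0\leq w\in C_c^\infty(M)$ and that $\de\{w>0\}$ has measure zero.
Then for every $q\in\Z$,
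\begin{equation}\label{energy}
(-1)^q\E_\eta(w)\leq\|w\|_\infty\int_{\{w>0\}}\big(|P_\eta(\a)|+P^\flat_\eta(\a_w)\big).
\end{equation}
\end{thm}

Both sides of \eqref{energy} are continuous under uniform convergence of $\a$ and
$\eta$ on $\supp w$. We argue by induction on the length $r$ of $\eta$.

\subsection{The determinant}
\begin{proof}[Proof of Theorem \ref{stein} for $r=0$]
Write $P(A)=A^n/n!$. By (S2) and (S3), we may replace $M$ by a projective manifold
and assume that $\a$ is the curvature of a Hermitian $\Q$-line bundle $(L,h)$. Fix
a K\"ahler metric and let $k$ be large and divisible. For $s\in[0,1]$, let $H^j_s$
be the space of $L^k$-valued $(0,j)$-forms, with the $L^2$ norm given by
$(he^{-sw})^k$. Put $d=k^{-1/2}\dbar$ and consider the cone
\[
C^j_s=H_0^{j+1}\oplus H^j_s,\qquad D(f,g)=(-df,\,f+dg),\qquad \Delta_s=DD^*+D^*D .
\]
The map $(f,g)\mapsto(g,0)$ is a contracting homotopy of norm at most
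$e^{k\|w\|_\infty/2}$. Hence
\begin{equation}\label{gap}
\Delta_s\geq e^{-k\|w\|_\infty}.
\end{equation}

\smallskip\noindent{\bf Step 1: Heat kernel.}
Identify $H_s$ isometrically with $H_0$ through multiplication by $a=e^{-ksw/2}$.
Let $\Box_0,\Box_s$ be the Laplacians of $d$ for the two metrics, and let
$e=k^{-1/2}\dbar a\wedge\cdot\,$. Direct calculation gives
\[
\Delta_s=\begin{pmatrix}\Box_0&0\\0&\Box_s\end{pmatrix}+V_k,\qquad
V_k=\begin{pmatrix}a^2&-2e\\-2e^*&a^2\end{pmatrix}.
\]
Since $w\geq0$ is smooth, $|\nabla w|^2\leq Cw$. So
$|e|\leq C(ksw)^{1/2}e^{-ksw/2}$, and $V_k$ is uniformly bounded. For $s>0$, it
tends to $0$ locally uniformly on $\{w>0\}$. Outside $\supp w$ it is the identity.

We recall the following from \cite{Bis} and \cite[Sections 1.6, 1.7]{MM}. For fixed
$T>0$, the pointwise trace of $(2\pi/k)^ne^{-T\Box_s}$ on $(0,j)$-forms converges
uniformly to a density $h_j(T,\a_{sw})$, and
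\[
\sum_j(-1)^jh_j(T,A)=P(A),\qquad
h_j(T,A)\downarrow\mathbf 1_{\{\ind A=j\}}|P(A)|\ \text{ as }T\to\infty .
\]
By the Bochner-Kodaira formula and Kato's inequality, the heat kernels of
$\Box_0,\Box_s$ and $\Delta_s$ at time $t\leq T$ are dominated by a constant times a
scalar heat kernel at time $t/k$. So $k^{-n}e^{-T\Delta_s}(x,x)$ is bounded
uniformly in $k,s,x$. By Duhamel's formula, $V_k$ does not change the limit at
points of $\{w>0\}$, and multiplies it by $e^{-T}$ at points outside $\supp w$.

Let $W$ be the operator $(f,g)\mapsto(0,wg)$. By dominated convergence,
\begin{equation}\label{str}
\lim_{k\to\infty}(2\pi/k)^n\int_0^1\Str(We^{-T\Delta_s})\,ds=\E_\eta(w)
\end{equation}
for each $T$, and
\begin{equation}\label{tr}
\lim_{T\to\infty}\lim_{k\to\infty}(2\pi/k)^n\sum_{j\neq q,q+1}\Tr\big(e^{-T\Delta_1}|C_1^j\big)
\leq\int_{\{w>0\}}\big(|P(\a)|+P^\flat(\a_w)\big).
\end{equation}

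\smallskip\noindent{\bf Step 2: Torsion.}
Fix $T\geq1$, and let
\[
F(\mu)=\int_T^\infty e^{-t\mu}\frac{dt}t,\qquad\text{so that}\qquad
0\leq F(\mu)\leq e^{-T\mu}\log(1+\mu^{-1}).
\]
Let $b_j(s)=\sum F(\mu)$, the sum being over the non-zero eigenvalues of $D^*D$ on
$C_s^j$. The derivative in $s$ of the inner product is $-k\langle W\cdot,\cdot\rangle$.
So for an eigenvalue branch $\mu$ with unit eigenvector $x$, and $y=Dx/\|Dx\|$,
\[
\dot\mu=-k\mu\big(\langle Wy,y\rangle-\langle Wx,x\rangle\big).
\]
As the complex is acyclic, the vectors $x$ and $y$ together form an orthonormal
eigenbasis of $\Delta_s$. This gives the Ray-Singer variation formula
\[
\frac d{ds}\sum_j(-1)^jb_j(s)=-k\Str(We^{-T\Delta_s}).
\]
At $s=0$ we have $\Delta_0\geq1$, and so $b_j(0)=O(k^n)$. Using \eqref{str} and
$b_j\geq0$,
\[
(-1)^q\E_\eta(w)=-\lim_{k\to\infty}\frac{(2\pi)^n}{k^{n+1}}\sum_j(-1)^{j+q}b_j(1)
\leq\limsup_{k\to\infty}\frac{(2\pi)^n}{k^{n+1}}\sum_{j\neq q}b_j(1).
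\]
The eigenvalues in $b_j$ are eigenvalues of $\Delta_1$ both in degree $j$ and in
degree $j+1$. We count them in degree $j$ if $j<q$, and in degree $j+1$ if $j>q$.
By \eqref{gap},
\[
\sum_{j\neq q}b_j(1)\leq(k\|w\|_\infty+1)\sum_{j\neq q,q+1}\Tr\big(e^{-T\Delta_1}|C_1^j\big).
\]
Letting $k\to\infty$ and then $T\to\infty$, we obtain \eqref{energy} from
\eqref{tr}.
\end{proof}

\subsection{Ramified covers}
Let $\eta=(\eta',\eta_r)$. We treat the case $\eta_r\geq0$; for $\eta_r\leq0$ one
only reverses the sign of the forms $\xi_m$ below. By continuity and (S2), after
shrinking $M$ we may assume that $\eta_r>0$ is the curvature of a Hermitian
$\Q$-line bundle $L$. Fix sublevel sets $M'\Subset M''\Subset M$ with
$\supp w\subset M'$.

\begin{lma}\label{cover}
There are finite holomorphic maps $\pi_m:Y_m\to M'$ of degree $2n$ from Stein
manifolds, closed forms $\xi_m\geq0$ on $Y_m$ with $\xi_m^2=0$, and measurable sets
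$G_m\subset M'$ over which $\pi_m$ is unramified, such that as $m\to\infty$:
\begin{enumerate}
\item[(a)] $\frac1{2n}(\pi_m)_*\xi_m\to\eta_r$ weakly on $M'$, and
$\vol(M'\setminus G_m)\to0$;
\item[(b)] $\frac1{2n}(\pi_m)_*\xi_m-\eta_r\to0$ uniformly on $G_m$, and uniformly
on all sheets over $G_m$,
\[
P_{\eta'}(\a-\xi_m)-P_\eta(\a)\to0,\qquad
P^\flat_{\eta'}(\a_w-\xi_m)-P^\flat_\eta(\a_w)\to0 .
\]
\end{enumerate}
\end{lma}

\begin{proof}
Fix $m$. At each $x\in M'$, take the coframe given by Lemma \ref{frame} for $\a$ and
$\a_w$, and choose coordinates centered at $x$ with $dz_j(x)=\gamma_j$. On a small
ball, the identities of that lemma hold within $1/m$ for the forms
$n\ii dz_j\wedge d\bar z_j$.

By cutting off the cubic remainder of a local potential, we can make the curvature
of $L$ equal to $\ii\sum dz_j\wedge d\bar z_j$ on all but a small proportion of a
small ball. This changes the metric only in the ball, and changes the curvature by
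less than $1/m$. By Vitali's covering theorem, we obtain a metric on $L$ whose
curvature $\tilde\eta$ is within $1/m$ of $\eta_r$, and finitely many disjoint balls
$B_a$, covering $M'$ up to volume $1/m$, on each of which the metric is
$e^{-2\sum(\Im z_j)^2}$ in a suitable holomorphic frame.

Let $E=\C/(\Z+\ii\Z)$ and let $\vartheta$ be the odd theta function. Its zeros are
the lattice points, and $|\vartheta(\zeta)|^2e^{-2\pi(\Im\zeta)^2}$ is doubly
periodic. For large divisible $k=2\pi\kappa^2$, put
\[
h_a(z,t)=\prod_{j=1}^n\vartheta(t-\kappa z_j)\vartheta(t+\kappa z_j).
\]
This is a section of $L^k|_{B_a}$ with values in the $2n$-dimensional space
$V=H^0(E,\mathcal O(2n\cdot0))$. Its norm is a positive periodic function of
$\zeta=\kappa z$, which does not depend on $k$. Let $\chi_a\in C_c^\infty(B_a)$ be
cut-off functions which equal $1$ outside a set of total volume $1/m$.
H\"ormander's estimate on $M''$ gives a holomorphic section of $L^k\otimes V$,
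\[
\sigma=\sum_a\chi_ah_a-v,\qquad\int_{M''}|v|^2\leq C_m/k .
\]
Divide the region where $\chi_a=1$ into period cubes in the coordinate $\zeta$. By
the mean value inequality, on all but a proportion $o(1)$ of them, $v$ and its first
$\zeta$-derivatives are $o(1)$ as $k\to\infty$.

Since $L^k$ is globally generated and $\dim V>n$, an arbitrarily small generic
perturbation of $\sigma$ vanishes nowhere on $M'$ and has a smooth zero set
\[
Y_m=\{(x,t)\in M'\times E~|~\sigma(x)(t)=0\}.
\]
The projection $\pi_m$ is finite of degree $2n$, and so $Y_m$ is Stein. We put
$\xi_m=n\kappa^{-2}\ii\,dt\wedge d\bar t$.

On a good cube, where the $2n$ points $\pm\zeta_j$ of $E$ are at mutual distance at
least a fixed small number, the sheets of $Y_m$ are $C^1$ close to $t=\pm\zeta_j$.
On these model sheets, $\xi_m=n\ii dz_j\wedge d\bar z_j$. Taking $k=k(m)$ large, we
obtain sets $G_m$ which satisfy (b) and $\vol(M'\setminus G_m)\to0$.

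By the Poincar\'e-Lelong formula,
\[
\frac1{2n}(\pi_m)_*\xi_m=\tilde\eta+dd^c\psi_m,\qquad
\psi_m=\frac1k\int_E\log|\sigma|^2\,dA(t).
\]
The functions $\psi_m$ are uniformly quasi-plurisubharmonic, and $\psi_m$ differs
from $k^{-1}\log\|\sigma\|_V^2$ by $O(1/k)$. If $k(m)$ is large, then
$\psi_m\leq1/m$ on $M'$ by the mean value inequality, and $\psi_m\geq-1/m$ on $G_m$.
Hence $\psi_m\to0$ in $L^1_{\rm loc}(M')$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein} for $r\geq1$]
Apply the induction hypothesis on $Y_m$ to $\pi_m^*\a-\xi_m$, $\pi_m^*\eta'$ and
$\pi_m^*w$, and divide by $2n$. Since $\xi_m^2=0$,
\[
P_{\eta'}(\a_{sw}-\xi_m)=P_{\eta'}(\a_{sw})-\xi_m\wedge R_s,
\]
where $R_s$ is a smooth form pulled back from $M'$. By (a) and \eqref{step}, the
left hand sides converge to $(-1)^q\E_\eta(w)$.

By (b), the part of the right hand side lying over $G_m$ converges to the right hand
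side of \eqref{energy}. The rest is at most
\[
C\int_{\supp w\setminus G_m}\big(\eta_r^n+(\pi_m)_*\xi_m\wedge\eta_r^{n-1}\big).
\]
The positive measures $\frac1{2n}(\pi_m)_*\xi_m\wedge\eta_r^{n-1}$ converge weakly
to $\eta_r^n$, and by (a) and (b) so do their restrictions to $G_m$. Therefore the
last integral tends to zero.
\end{proof}

\section{The energy inequality on compact K\"ahler manifolds}\label{S4}

\subsection{Large Stein subsets}
Let $\omega'$ be a K\"ahler form on $X$. We call a continuous function $f\geq0$
\emph{admissible} for $\omega'$ if it is smooth on $\{f>0\}$ and satisfies
$dd^cf=-\omega'$ there. Such an $f$ is $\omega'$-plurisubharmonic on $X$. The set
$\{f>0\}$ is Stein, because $-\log f$ is a strictly plurisubharmonic exhaustion.

\begin{prop}\label{large}
There are admissible functions for $\omega$ with arbitrarily large maximum.
\end{prop}

Put $m=2b_2(X)+2$ and $\ve=1/(nm+1)$. The main point of the next lemma is that
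$\ve$ does not depend on $f$.

\begin{lma}\label{raise}
Let $f$ be admissible for $\omega'$, with $f(x_0)>0$. Let $B\Subset\tilde B$ be
coordinate balls, and let $0\leq\chi\in C_c^\infty(B)$ satisfy
$\omega'-dd^c\chi>0$. For every $\delta_0>0$, there is an admissible function $f'$
for $\omega'-\ve dd^c\chi$ with
\[
f'(x_0)\geq f(x_0)+\ve\chi(x_0)-\delta_0 .
\]
\end{lma}

\begin{proof}
{\bf Step 1: Periods.}
Let $\delta_1$ be a small positive regular value of $f$, and let
$U_0=\{f>\delta_1\}$. The periods $\int_\Sigma\omega'+\int_{\de\Sigma}d^cf$ of
relative $2$-cycles define a class $\gamma$ in the finite dimensional space
$H^2(X,U_0;\R)$. We call a class rational if its periods lie in $2\pi\Q$.

The image $I$ of $H^1(U_0,\R)$ has a rational complement of dimension at most
$b_2(X)$. By (S1), we can add to $f$ a pluriharmonic function $p$ on $U_0$, with
$|p|<\delta_1$ on $\{f\geq2\delta_1\}$, which makes the $I$-component of $\gamma$
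rational. Then $\gamma$ lies in a rational affine subspace of dimension at most
$b_2(X)$. Hence it can be written as
\[
\gamma=\sum_lx_l\gamma_l,\qquad\sum_lx_l=1,\qquad x_l\geq1/m,
\]
where the $\gamma_l$ are rational and as close to $\gamma$ as we wish. We replace
$f$ by $\max(f+p-4\delta_1,0)$ on $\{f\geq2\delta_1\}$, extended by zero. This
function is admissible and differs from the old one by at most $5\delta_1$. Put
$U=\{f>0\}\subset U_0$.

Fix a small $\delta>0$ and let $\delta'=\delta/10$. Write $\omega'=dd^c\phi$ on
$\tilde B$. The restriction of $\gamma$ to
$H^2(\tilde B,U\cap\tilde B)=H^1(U\cap\tilde B)$ is $[d^c(\phi+f)]$. Using (S1) and
a linear choice of representatives, we find pluriharmonic functions $p_l$ on
$U\cap\tilde B$ such that $[d^cp_l]$ is the restriction of $\gamma_l-\gamma$ and
$\sum x_lp_l=0$. Taking the $\gamma_l$ close to $\gamma$, we may assume
$|p_l|\leq\delta'$ on $\{f\geq\delta'\}\cap\bar B$. For divisible $k$, there are
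holomorphic functions $e_l$ on $U\cap\tilde B$ with
\[
|e_l|^2=e^{k(\phi+f+p_l)} .
\]
From now on $k$ is large, and constants do not depend on $k$.

\smallskip\noindent{\bf Step 2: Local approximation.}
Choose $\varrho\in C_c^\infty(B)$ with $0\leq\varrho\leq1$ and $\varrho=1$ on an
open neighborhood $O$ of $\supp\chi$. Let $\psi$ be a cut-off function which equals
$0$ on $\{f\leq\delta'\}$ and $1$ on $\{f\geq2\delta'\}$. H\"ormander's estimate
gives holomorphic functions $F_l=\psi e_l-u_l$ on $B$ with
$\int_B|u_l|^2e^{-k\phi}\leq Ce^{3k\delta'}$. Put
\[
g_l=k^{-1}\log|F_l|^2-\phi,\qquad g=\sum_lx_lg_l .
\]
The mean value inequality on balls of radius $1/k$ shows that, on a fixed
neighborhood of $\supp\varrho$, we have $g_l\leq f+\delta$ everywhere and
$|F_l/e_l-1|^2\leq e^{-k(f-\delta/2)}$ where $f>\delta$. On the latter set,
\[
g-f=\Re\Lambda,\qquad\Lambda=\frac2k\sum_lx_l\log\frac{F_l}{e_l},\qquad
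|\Lambda|^2\leq e^{-k(f-\delta/2)},
\]
and $\Lambda$ is holomorphic.

\smallskip\noindent{\bf Step 3: Global correction.}
The function $G=f+\varrho(g-f)$ is continuous from $X$ to $[-\infty,\infty)$, and
$G\leq f+\delta$. So
\[
\Omega=\{G+\chi>3\delta\}\subset O\cup\{f>2\delta\}.
\]
On $\Omega\cap O$ we have $dd^cG=-\omega'$. On $\{f>2\delta\}$ we have
$G=f+\Re(\varrho\Lambda)$, and $\varrho\Lambda\to0$ in $C^2$. Thus
$-dd^c(G+\chi)\geq C^{-1}\omega'$ on $\Omega$, and $\Omega$ is Stein.

Define a $\dbar$-closed form $b$ on $\Omega$ by $b=\Lambda\dbar\varrho$ on
$\{f>2\delta\}$ and $b=0$ on $O$. On its support, $\chi=0$ and
$|b|^2e^{kG}\leq Ce^{k\delta}$. Hence we can solve $\dbar v=b$ with
\begin{equation}\label{hor}
\int_\Omega|v|^2e^{k(G+\chi)}\leq Ce^{k\delta}.
\end{equation}
Now $v$ is holomorphic on $\Omega\cap O$, and $\varrho\Lambda-v$ is holomorphic on
$\Omega\cap\{f>2\delta\}$. Therefore $dd^c(G-\Re v)=-\omega'$ on all of $\Omega$.

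\smallskip\noindent{\bf Step 4: Pointwise estimate.}
Let $N=nm+n+7$. We claim that $v\to0$ uniformly on the set
$K=\{G+\ve\chi\geq N\delta\}\subset\Omega$. Let $x\in K$. We split the proof into
two cases.

\smallskip\noindent{\it Case 1: $f(x)\geq(N-1)\delta$.}
A ball of fixed radius about $x$ lies in $\{f>5\delta\}$, where $G+\chi>4\delta$.
On this ball, $v\to0$ in $L^2$ by \eqref{hor} and $\dbar v\to0$ uniformly. So
$v(x)\to0$.

\smallskip\noindent{\it Case 2: $f(x)<(N-1)\delta$.}
Then $G(x)<N\delta$, and so $\chi(x)>0$. A ball of fixed radius about $x$ lies in
$O$, and on it $G=g$ and $g_l\leq(N+1)\delta$. Since
$g(x)\geq N\delta-\ve\chi(x)$ and $x_l\geq1/m$,
\[
g_l(x)\geq(N+1)\delta-D,\qquad D=m(\delta+\ve\chi(x)).
\]
By Cauchy's estimate on balls of radius $1/k$, we have
$|F_l-F_l(x)|\leq\frac12|F_l(x)|$ on the ball about $x$ of radius
$e^{-k(D+\delta)/2}$. On this ball,
\[
k(G+\chi)\geq k\big(N\delta+(1-\ve)\chi(x)\big)-C .
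\]
In particular it lies in $\Omega\cap O$, where $v$ is holomorphic. By \eqref{hor}
and the choice of $\ve$ and $N$,
\[
|v(x)|^2\leq C\exp\Big(k\big[n(D+\delta)+\delta-N\delta-(1-\ve)\chi(x)\big]\Big)
=Ce^{-6k\delta}.
\]
This proves the claim.

\smallskip
Finally, let $f'=\max\big(G-\Re v+\ve\chi-(N+1)\delta,\,0\big)$ on $K$, and $f'=0$
elsewhere. By the claim, $f'$ vanishes near $\de K$. So it is admissible for
$\omega'-\ve dd^c\chi$. If $\delta$ is small, then $x_0\in K$ and
$f'(x_0)\geq f(x_0)+\ve\chi(x_0)-(N+2)\delta$. Taking $\delta_1$ and $\delta$ small,
we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $\phi$ be a local potential of $\omega$ with a strict minimum $\phi(x_0)=0$. For
small $\delta>0$, the function $\max(\delta-\phi,0)$ near $x_0$, extended by zero,
is admissible for $\omega$.

Take a finite partition of unity subordinate to coordinate balls, and multiply it by
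a small constant $c>0$. We obtain functions $\chi_j$ with $\sum\chi_j=c$ and
$\omega-\sum t_jdd^c\chi_j>0$ for all $t_j\in[0,1]$. Apply Lemma \ref{raise} to each
$\chi_j$ in turn. At the end the K\"ahler form is $\omega$ again, and the value at
$x_0$ has increased by at least $\ve c/2$. This can be repeated any number of times.
\end{proof}

\subsection{Cutting off}
\begin{thm}\label{compact}
Let $\a$ be a closed real $(1,1)$-form and $\eta$ a tuple of closed semidefinite
$(1,1)$-forms on a compact K\"ahler manifold $X$. For every smooth $w>0$ and every
$q\in\Z$,
\[
(-1)^q\E_\eta(w)\leq\max_Xw\cdot\int_X\big(|P_\eta(\a)|+P^\flat_\eta(\a_w)\big).
\]
\end{thm}

\begin{proof}
Let $f$ be admissible for $\omega$, with $N=\max f$ large. The $L^1$ compactness of
normalized $\omega$-plurisubharmonic functions gives $\vol\{f\leq N/2\}\leq C/N$.
Integrating by parts,
\[
\int_{\{f>N/4\}}\ii\de f\wedge\dbar f\wedge\omega^{n-1}
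=\int_X\max(f-N/4,0)\,\omega^n\leq CN .
\]
Fix a smooth function $0\leq\chi\leq1$ on $\R$ which vanishes exactly on
$(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Put $w_N=\chi(f/N)w$. This
function has compact support in the Stein manifold $\{f>0\}$. The set
$\{f=N/4\}$ has measure zero, since $dd^cf<0$ there. So Theorem \ref{stein} applies
to $w_N$.

We have $w_N=w$ on $\{f>N/2\}$. On $\{N/4<f\leq N/2\}$, put $\gamma=\de f/N$. Since
$dd^cf=-\omega$,
\[
\a_{sw_N}=A+\Re(\ii\gamma\wedge\bar\mu)+b\,\ii\gamma\wedge\bar\gamma,
\]
where $A,\mu,b$ are bounded uniformly in $N$ and $s\in[0,1]$. Each power of this form
contains $\gamma$ and $\bar\gamma$ at most once. So
$|P_\eta(\a_{sw_N})|\leq C(1+|\gamma|^2)\omega^n$, and hence
\[
\int_{\{f\leq N/2\}}|P_\eta(\a_{sw_N})|\leq C/N .
\]
The result follows from \eqref{energy} by letting $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

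We call $(c,\beta)$ \emph{allowed} if it satisfies \eqref{close} and
$\int_XP_{c,\beta}(\a)=0$. In this case, define
\[
\J_{c,\beta}(\vp)=-\int_0^1\!\!\int_X\vp\,P_{c,\beta}(\a_{s\vp})\,ds .
\]
Since the coefficients of $P_{c,\beta}$ are closed, the differential of
$\J_{c,\beta}$ at $\vp$ is $-P_{c,\beta}(\a_\vp)$. In particular, $\J_{c,\beta}$ is
unchanged by adding constants.

\begin{prop}\label{compare}
If $(c,\beta)$ is allowed, then for all $u\in C^\infty(X)$ and $\vp\in\H$,
\[
\J_{c,\beta}(\vp)\geq\J_{c,\beta}(u)-\osc_X(\vp-u)\int_X|P_{c,\beta}(\a_u)| .
\]
\end{prop}

\begin{proof}
Let $w=\vp-u-\min(\vp-u)+\delta$ with $\delta>0$. For any $(c,\beta)$ satisfying
\eqref{close} with $c(0)\neq0$, take $\eta$ and $q$ from Lemma \ref{pert} (ii). Then
$P^\flat_\eta(\a_\vp)=0$. Applying Theorem \ref{compact} with $\a_u$ in place of
$\a$, and multiplying by $|c(0)|=(-1)^qc(0)$, we obtain
\[
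\int_0^1\!\!\int_XwP_{c,\beta}(\a_{u+sw})\,ds\leq\max_Xw\cdot\int_X|P_{c,\beta}(\a_u)| .
\]
By continuity in $c$, this also holds when $c(0)=0$. If $(c,\beta)$ is allowed, the
left hand side is $\J_{c,\beta}(u)-\J_{c,\beta}(\vp)$. Now let $\delta\to0$.
\end{proof}

\begin{lma}\label{open}
Suppose that $(c,\beta)$ is allowed and $P_{c,\beta}(\a_u)=0$ for some $u\in\H$.
Then $\J_{c',\beta'}$ is bounded below on $\H$ for every allowed $(c',\beta')$ which
is sufficiently close to $(c,\beta)$, with $\beta'-\beta$ measured in $C^1$.
\end{lma}

\begin{proof}
By Lemma \ref{pert} (i), the linearized operator at $u$ is elliptic. It is in
divergence form, and so it is an isomorphism from $C^{2,1/2}(X)/\R$ onto the
$C^{1/2}$ top degree forms with integral zero. The implicit function theorem and
elliptic regularity give a smooth solution of $P_{c',\beta'}(\a_{u'})=0$. By
Proposition \ref{compare}, $\J_{c',\beta'}\geq\J_{c',\beta'}(u')$ on $\H$.
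\end{proof}

For small $\delta>0$, put $c_j^\pm=c_0\pm\delta(j!\,t^{n-j}-v_jt^n)$. Then
$(c_j^\pm,0)$ is allowed, and
\begin{equation}\label{twist}
\J_{c_j^\pm,0}=\frac1{n!}\J\pm\delta\,\I_j .
\end{equation}
Thus $\J$ is coercive as soon as these $2n$ functionals are bounded below on $\H$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{compare} for $(c_0,0)$.

Let $u$ solve \eqref{dhym}. By (1), it minimizes $\J$ on $\H$. Since $\H$ is open,
any other minimizer is a critical point, and so solves \eqref{dhym}. By the strong
maximum principle, it differs from $u$ by a constant. Coercivity follows from Lemma
\ref{open} and \eqref{twist}. Finally,
\[
\I_1(\vp)=\frac12\int_X\ii\de\vp\wedge\dbar\vp\wedge\omega^{n-1}
-\int_X\vp\,(\a\wedge\omega^{n-1}-v_1\omega^n),
\]
and the last assertion follows from the Poincar\'e inequality.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{S6}

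We will construct a dHYM operator which has no solution, but is the average of two
operators $P_{c_0,\pm\beta}$ which do.

\subsection{Calabi ansatz}
The reduction to level sets of a harmonic polynomial follows Jacob-Sheu \cite{JS}
and Jacob \cite{Jacob}. Let $\sigma_1,\dots,\sigma_{n-1}$ be the Fubini-Study forms
of the factors of $(\mathbb P^1)^{n-1}$, and put
\[
X=\mathbb P\big(\mathcal O\oplus\mathcal O(1,-1,0,\dots,0)\big),\qquad
K=\sigma_1-\sigma_2 .
\]
Let $r$ be the logarithm of the squared fiber norm, normalized so that $dd^cr=K$
away from the two distinguished sections. Given $x_-<x_+$, the function
$x=x_-+(x_+-x_-)e^r/(1+e^r)$ is smooth on $X$. For $b\in\R^{n-1}$ and
$y\in C^\infty[x_-,x_+]$, the form
\[
\a[b,y]=\sum_jb_j\sigma_j+y(x)K+y'(x)\,dx\wedge d^cr
\]
is smooth and closed on $X$. Changing $y$ while fixing $y(x_\pm)$ changes it by
$dd^c$ of a smooth function of $x$.

Since $|\hth|<(n-2)\pi/2$, we can choose
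$\phi_1,\dots,\phi_{n-1}\in(-\frac\pi2,\frac\pi2)$ with
\[
\sum_j\phi_j=\hth-\frac\pi2,\qquad\phi_1+\phi_2<0,\qquad\phi_1\neq\phi_2 .
\]
Put $\lambda_j=\tan\phi_j$ and $z_j=a_j+\ii b_j=(1-\ii\lambda_j)^{-1}$, so that
$a_j=(1+\lambda_j^2)^{-1}$ and $\arg z_j=\phi_j$. When $|x_\pm|$ is small,
$\omega=\a[a,x]$ is K\"ahler. Define
\[
p(z)=(z_1+z)(z_2-z)z_3\cdots z_{n-1},\qquad
F(x,y)=\Im\Big(e^{-\ii\hth}\int_0^{x+\ii y}p(z)\,dz\Big).
\]
Then
\begin{equation}\label{phase}
\Theta(\a[b,y])=\arg p(x+\ii y)+\arctan y',
\end{equation}
where $\arg p$ is the sum of the principal arguments of the factors.

Let $R(A,\omega)$ be the $(n-1,n-1)$-component of
$e^A\wedge c_0(\omega)/(\omega-t_1)$, and define a polynomial $Q$ by
\[
R\Big(\sum b_j\sigma_j+yK,\ \sum a_j\sigma_j+xK\Big)
=Q(x,y)\,\sigma_1\wedge\dots\wedge\sigma_{n-1}.
\]
For $\beta=\a[0,g]$, direct calculation shows
\begin{equation}\label{ode}
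P_{c_0,\beta}(\a[b,y])=\frac d{dx}\Big(F\big(x,y(x)\big)+g(x)Q\big(x,y(x)\big)\Big)\,
dx\wedge d^cr\wedge\sigma_1\wedge\dots\wedge\sigma_{n-1}.
\end{equation}

We have $F_y+\ii F_x=e^{-\ii\hth}p$ and $e^{-\ii\hth}p(0)=-\ii\mu$ with $\mu>0$.
Moreover,
\[
p(\ii y)/p(0)=1+(\lambda_1-\lambda_2)y+(1-\ii\lambda_1)(1-\ii\lambda_2)y^2 .
\]
It follows that
\[
F_x(0,0)=-\mu,\qquad F_{xy}(0,0)=-\mu(\lambda_1-\lambda_2)\neq0,\qquad
F_y(0,y)=-\mu(\lambda_1+\lambda_2)y^2 .
\]
Near the origin, the level set $\{F=0\}$ is therefore a curve
\begin{equation}\label{cubic}
x=Y(y)=\kappa y^3+O(y^4),\qquad\kappa=-(\lambda_1+\lambda_2)/3>0 .
\end{equation}

\begin{lma}\label{root}
The root $t_1$ of $c_0$ can be chosen so that $Q$, $Q_y$ and
$D=F_xQ_y-F_{xy}Q$ are all non-zero at the origin.
\end{lma}

\begin{proof}
Each of the three numbers is a linear functional of
\[
\frac{c_0(t)}{t-t_1}\equiv-\sum_{l=0}^{n-1}t_1^{-l-1}\,t^lc_0(t)\pmod{t^n},
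\]
and so is a polynomial in $1/t_1$. As $c_0$ has infinitely many roots, it suffices
to show that none of these polynomials vanishes identically.

Since $c_0$ has at most a simple zero at $0$ and $n\geq3$, the span of the $t^lc_0$
modulo $t^n$ contains $t^{n-1}$ and $t^{n-2}$. The first corresponds to
$R=\omega^{n-1}$, for which $Q\neq0$ and $D=-F_{xy}Q\neq0$. The second corresponds
to $R=A\wedge\omega^{n-2}$, for which $Q_y$ is a positive multiple of
$a_1^{-1}-a_2^{-1}=\lambda_1^2-\lambda_2^2\neq0$.
\end{proof}

Fix such a $t_1$. Choose $\ell>0$ so small that, on the arc
$\Gamma=\{(Y(y),y)~|~|y|\leq\ell\}$, we have $F_x\neq0$, $Q\neq0$ and
$|x|<\min(a_1,a_2)$, and $Y'(y)>0$ for $y\neq0$. Let $x_\pm=Y(\pm\ell)$ and
$\a=\a[b,y_0]$, where $y_0$ is any smooth function with $y_0(x_\pm)=\pm\ell$. By
\eqref{ode}, $\int_XP_{c_0,0}(\a)=0$.

\subsection{Non-existence}
Suppose that $\vp$ is a smooth solution of \eqref{dhym}. It is unique up to a
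constant, and so it is invariant under the group $SU(2)^{n-1}\times S^1$, whose
orbits are the level sets of $x$. Thus $\a_\vp=\a[b,y]$ over $(x_-,x_+)$, where
$y=y_0+d\vp/dr$ is smooth in the interior and extends continuously with
$y(x_\pm)=\pm\ell$.

By \eqref{ode}, the graph of $y$ lies in $\{F=0\}$. It starts at an endpoint of
$\Gamma$, and $F_x\neq0$ along $\Gamma$, so it coincides with $\Gamma$. By
\eqref{cubic}, $y$ is not differentiable at $x=0$. This is a contradiction.

\subsection{Coercivity}
\begin{lma}\label{two}
There are arbitrarily small forms $\beta=\a[0,g]$ such that both equations
$P_{c_0,\pm\beta}(\a_u)=0$ have solutions in $\H$.
\end{lma}

\begin{proof}
Let $\hat g$ be a smooth function on $\R$ with $\hat g(x_\pm)=1/Q(x_\pm,\pm\ell)$
and $\hat g=k_0+k_1x$ near $0$. The constants $k_0,k_1$ will be determined below. Put
$G=\hat gQ-1$. For small $s$, the equation $F+sG=0$ defines a curve $x=Y(y,s)$ near
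$\Gamma$, with the same endpoints as $\Gamma$. We claim that for suitable $k_0,k_1$,
\begin{equation}\label{mono}
Y_y(y,s)>0\qquad\text{for all }|y|\leq\ell\text{ and all small }s\neq0 .
\end{equation}

Only $y$ near $0$ needs attention. By \eqref{cubic}, $Y_y(\cdot,s)$ has a
non-degenerate local minimum near $0$. Its value $m(s)$ is smooth in $s$, and
\[
m(0)=0,\qquad m'(0)=Y_{ys},\qquad m''(0)=Y_{yss}-Y_{yys}^2/Y_{yyy},
\]
where the derivatives are taken at $(y,s)=(0,0)$. At $s=0$, implicit differentiation
gives
\[
Y_s=-\frac G{F_x},\qquad Y_{ss}=-\frac{2G_xY_s+F_{xx}Y_s^2}{F_x}.
\]
Since $x=O(y^3)$ on $\Gamma$, we may evaluate these expressions at $x=0$, up to an
error $O(y^3)$. There $G=k_0Q-1$ and $G_x=k_1Q+k_0Q_x$. Thus, at the origin,
\[
Y_{ys}=-(k_0D+F_{xy})/F_x^2 .
\]
Take $k_0=-F_{xy}/D$. Then $m'(0)=0$, and $Y_s=Q_y/D$ at the origin. The quantities
$Y_{yys}$ and $Y_{yyy}$ do not depend on $k_1$. The quantity $Y_{yss}$ is affine in
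$k_1$, with slope
\[
-2\Big(\frac{QY_s}{F_x}\Big)_y=-2\,\frac D{F_x^2}\cdot\frac{Q_y}D=-\frac{2Q_y}{F_x^2}\neq0 .
\]
So we can choose $k_1$ with $m''(0)>0$. This proves \eqref{mono}.

By \eqref{mono}, $Y(\cdot,s)$ has a smooth inverse $y_s$ on $[x_-,x_+]$ for small
$s\neq0$ of either sign. By \eqref{ode}, $\a[b,y_s]$ solves $P_{c_0,\beta_s}=0$ with
$\beta_s=\a[0,s\hat g]=-\beta_{-s}$.

It remains to check the phase, which by \eqref{phase} is $\arg p+\arg(Y_y+\ii)$.
Along $\Gamma$, this function is continuous, is congruent to $\hth$ modulo $\pi$, and
equals $\hth$ at the origin. So it is identically $\hth$ when $s=0$, and uniformly
close to $\hth$ when $s$ is small. Hence the solutions lie in $\H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have shown that \eqref{dhym} has no smooth solution, and Lemma \ref{two} shows
that $\H\neq\emptyset$. Fix $\beta$ as in that lemma, so small that \eqref{close}
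holds. Then both pairs $(c_0,\pm\beta)$ are allowed.

Let $c$ be close to $c_0$, with $\int_XP_{c,0}(\a)=0$. Consider the linear functional
\[
L_c(\beta')=\int_X\big(P_{c,\beta'}(\a)-P_{c,0}(\a)\big).
\]
We have $L_{c_0}(\beta)=0$. By \eqref{ode} and $Q(x_+,\ell)\neq0$, there is
$\beta_*=\a[0,g_*]$ with $L_{c_0}(\beta_*)\neq0$. Put
\[
\beta_c=\beta-\frac{L_c(\beta)}{L_c(\beta_*)}\,\beta_* .
\]
Then $\beta_c\to\beta$ smoothly as $c\to c_0$, and both pairs $(c,\pm\beta_c)$ are
allowed. By Lemmas \ref{two} and \ref{open}, the functional
\[
\J_{c,0}=\tfrac12\big(\J_{c,\beta_c}+\J_{c,-\beta_c}\big)
\]
is bounded below on $\H$. Applying this to $c=c_j^\pm$ and using \eqref{twist}, we
conclude that $\J$ is coercive.
\end{proof}

\end{document}
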